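\documentclass[11pt]{amsart}

\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\title[Sharp Conditions for Interpolation and Sampling Hypersurfaces]{Necessary Conditions and Sharp Ranges for Interpolation and Sampling Hypersurfaces in the Bergman Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sE}{{\mathscr E}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\so}{{\mathscr O}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\re}{{\rm Re\,}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
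\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{ex}[thm]{\sc Example}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\begin{document}

\maketitle

\section{Introduction}

On the unit ball $B\subset\C^n$ we put
\[
\vp=-\log(1-|z|^2),\qquad \omega=\ddb\vp,\qquad dV=\omega^n,
\]
so that $(n+1)\omega$ is the Bergman metric. By a \emph{weight} we mean a continuous real function $\kappa$ on $B$ such that $-C\omega\le\ddb\kappa\le C\omega$ as currents, for some $C$. A weight is \emph{admissible} if $\ddb\kappa\ge(n+\ve)\omega$ for some $\ve>0$. For functions and forms we write $\|h\|_\kappa^2=\int_B|h|^2e^{-\kappa}dV$, and we call the corresponding spaces $L^2(\kappa)$. The holomorphic functions in $L^2(\kappa)$ form the Bergman space $\sh^2(\kappa)$. The standard weight $\alpha\vp$ is admissible exactly when $\sh^2(\alpha\vp)\ne\{0\}$, that is, when $\alpha>n$. For a closed nonsingular hypersurface $W\subset B$, let
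\[
\fH^2(W,\kappa)=\Big\{f\in\so(W)\ ;\ \|f\|_W^2:=\int_W|f|^2e^{-\kappa}\omega^{n-1}<\infty\Big\}.
\]

\begin{defn}
With respect to the weight $\kappa$, the hypersurface $W$ is
\begin{enumerate}
\item[(a)] \emph{interpolating} if every $f\in\fH^2(W,\kappa)$ has an extension in $\sh^2(\kappa)$;
\item[(b)] \emph{stably interpolating} if it is interpolating for $\kappa+k\vp$ for $k=0,1,2,\dots$;
\item[(c)] \emph{sampling} if $\|F\|_W\asymp\|F\|_\kappa$ for $F\in\sh^2(\kappa)$;
\item[(d)] a \emph{uniqueness set} if no nonzero $F\in\sh^2(\kappa)$ vanishes on $W$.
\end{enumerate}
\end{defn}

Throughout, $W$ is uniformly flat in the sense of Forg\'acs and Varolin \cite{fv}; see Section \ref{flat}. We fix $T\in\so(B)$ with $W=\{T=0\}$ and $dT\neq0$ on $W$. Let $F_a$ be the standard involution of $B$ exchanging $0$ and $a$, and set
\[
E(a,r)=\{z\ ;\ |F_a(z)|<r\},\qquad \delta_W(a)=\inf_{w\in W}|F_a(w)|,\qquad \delta_\emptyset\equiv1.
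\]

\begin{defn}\label{excess}
A \emph{potential} for $W$ is a weight $\eta$ such that $|T|^2e^{-\eta}\asymp\delta_W^2$ on $B$. Given $\eta$, we always write
\[
\psi=\kappa-\eta,
\]
and we denote by $\theta_1\le\dots\le\theta_n$ the eigenvalues of $\ddb\psi$ with respect to $\omega$. The lower and upper \emph{excess} of $\kappa$ over $W$ are
\[
\sE^-=\sup_\eta\,\essinf_B\theta_1,\qquad \sE^+=\inf_\eta\,\esssup_B\theta_n,
\]
and the lower and upper \emph{mean excess} are
\[
\sM^-=\sup_\eta\,\essinf_B\frac{\theta_1+\dots+\theta_n}{n},\qquad \sM^+=\inf_\eta\,\esssup_B\frac{\theta_1+\dots+\theta_n}{n}.
\]
\end{defn}

Potentials exist, and any two differ by a bounded function. The form $\ddb\eta$ is a density tensor for $W$, so the excess measures how much curvature of $\kappa$ is left when the density of $W$ has been subtracted. The mean excess compares $\kappa$ with the area of $W$, regardless of direction. We shall see that $\sE^-\le\sM^-\le\sM^+\le\sE^+$.

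The interpolation theorem of \cite{fv} says that $W$ is interpolating if its upper density is less than $1$. That hypothesis implies $\sE^->n$, so the theorem is contained in part (a) of our first result. Part (b) concerns very dense hypersurfaces.

\begin{thm}\label{suff}
Each of the following conditions implies that $W$ is interpolating.
\begin{enumerate}
\item[(a)] $\sE^->n$.
\item[(b)] $n\ge2$, and for some potential $\theta_2+\dots+\theta_n\le(n-1)^2$ almost everywhere.
\end{enumerate}
In case {\rm (a)} $W$ is stably interpolating, and in case {\rm (b)} it is also sampling.
\end{thm}

The next theorem goes in the converse direction.

\begin{thm}\label{nec}
Let $\kappa$ be admissible and let $W$ be interpolating for $\kappa$.
\begin{enumerate}
\item[(a)] If $W$ is a uniqueness set for $\kappa$, then it is a uniqueness set for $\kappa+\vp$.
\item[(b)] If $W$ is stably interpolating, or if $\sE^->n-1$, then
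\[
\sM^->n\qquad\text{and}\qquad\sE^->1.
\]
\end{enumerate}
\end{thm}

Thus, for every uniformly flat $W$ and every admissible weight,
\begin{equation}\label{sandwich}
\sE^->n\quad\Longrightarrow\quad W\text{ is stably interpolating}\quad\Longrightarrow\quad\sE^->1.
\end{equation}
Part (a) gives a forbidden window of length one. If $\alpha_0$ is the infimum of those $\alpha$ for which $W$ is not a uniqueness set for $\alpha\vp$, then $W$ is not interpolating for any admissible $\alpha\vp$ with $\alpha_0-1<\alpha<\alpha_0$.

\begin{thm}\label{samp}
\begin{enumerate}
\item[(a)] If $\sM^+<n$, then $W$ is sampling.
\item[(b)] Let $\kappa$ be admissible and let $W$ be sampling. Then there is $\ve>0$ such that $\Psi=\psi-(n-\ve)\vp$ has the following property. For each $M>0$ there is $r<1$ such that every $a\in B$ is the center $f(0)$ of an analytic disc $f:\overline\D\to E(a,r)$ with
\[
\frac1{2\pi}\int_0^{2\pi}\Psi(f(e^{\sqrt{-1}t}))\,dt\le\Psi(a)-M.
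\]
In particular $\sE^-<n$.
\end{enumerate}
\end{thm}

The necessary and the sufficient conditions meet when no direction is preferred. Call $W$ \emph{equidistributed with excess $\beta$} if $\sE^-=\sE^+=\beta$.

\begin{thm}\label{equi}
Let $n\ge2$, let $\kappa$ be admissible, and let $W$ be equidistributed with excess $\beta$. Then $W$ is sampling if and only if $\beta<n$. If $\beta\ne n-1$, then
\[
W\text{ is interpolating}\quad\Longleftrightarrow\quad\beta<n-1\ \text{ or }\ \beta>n.
\]
If $\beta=n-1$, then $W$ is interpolating provided the infimum defining $\sE^+$ is attained.
\end{thm}

For instance, let $W$ be the preimage of a smooth $m$-canonical divisor in a compact quotient of $B$, let $n\ge 2$, and put $d=m(n+1)$. For the standard weights $\alpha\vp$ the complete answer is
\[
\begin{array}{c|ccc}
&\ n<\alpha\le d+n-1\ &\ d+n-1<\alpha<d+n\ &\ \alpha=d+n\qquad \alpha>d+n\\ \hline
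\text{interpolating}&\text{yes}&\text{no}&\text{no}\qquad\qquad\quad\text{yes}\\
\text{sampling}&\text{yes}&\text{yes}&\text{no}\qquad\qquad\quad\text{no}\;
\end{array}
\]
Interpolation is therefore not monotone in the weight. No condition that is preserved when the curvature of $\kappa$ increases, such as an upper bound on a density, can characterize it. The examples of Section \ref{examples} show that all the thresholds in Theorems \ref{suff}--\ref{samp} are best possible, including both constants in \eqref{sandwich}. They also show that the proviso at $\beta=n-1$ cannot be dropped.

In the disc, interpolation and sampling were characterized by Seip \cite{seip} for the standard weights, and Berndtsson and Ortega-Cerd\`a \cite{bo} proved sufficiency for general weights. Sufficient conditions for hypersurfaces are due to Ortega-Cerd\`a, Schuster and Varolin \cite{osv} in $\C^n$, and to Forg\'acs and Varolin \cite{fv} in the ball. Varolin \cite{v} later removed the upper bound on the curvature of $\kappa$ from the interpolation theorem. We claim no novelty for Theorem \ref{suff}(a), which is a variant of these results, and the idea of optimizing over potentials goes back to Ohsawa \cite{o}. Pingali and Varolin \cite{pv} showed in $\C^n$ that uniform flatness is not necessary for interpolation. The necessity of the density conditions is raised as an open problem in \cite{osv} for $\C^n$ and in \cite{v} for the ball. We know of no earlier necessary density condition for hypersurfaces when $n\geq 2$.

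The closest precedent for Theorem \ref{suff}(b) is due to L\'arusson \cite{la}. On a covering of a projective manifold, he proved that restriction to the preimage of a divisor of large degree is an isomorphism of weighted Bergman spaces. The existence of hypersurfaces that are both interpolating and sampling thus follows from his work. His argument rests on vanishing for negative line bundles, which corresponds to $\beta<0$ above. Theorem \ref{suff}(b) needs no group and reaches the exact endpoint $\beta=n-1$.

Theorem \ref{samp}(a) is a form of the sampling theorem of \cite{fv} for the test form $\omega^{n-1}$. We do not recover that theorem for general test forms, and Example \ref{fibration} shows that it fails in the generality stated in the arXiv version. We also do not characterize interpolation or sampling when $\sE^-<\sE^+$. For stable interpolation a candidate criterion is given at the end of Section \ref{interp}.

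Our method is to convert both problems, in both directions, into properties of $\dbar$ on $L^2(\psi)$. Sufficiency then comes from estimates of Donnelly--Fefferman type \cite{df}. Necessity comes from an algebraic identity that lowers the weight of a holomorphic function by exactly $\vp$.

\tableofcontents

\section{Background on Bergman geometry}\label{background}

\subsubsection*{The metric}
See \cite{rudin} for the following facts. The form $\omega$ is invariant under ${\rm Aut}(B)$, the function $\vp\circ F_a-\vp$ is pluriharmonic, and $|F_a(b)|$ is an invariant distance. Let $\Delta u$ be the $\omega$-trace of $\ddb u$. Forms are measured so that $\dbar z$-type coframes $e^j$ with $\omega=\sqrt{-1}\sum e^j\wedge\bar e^j$ are orthonormal. With $dm$ denoting Lebesgue measure,
\begin{equation}\label{basic}
\Delta\vp=n,\qquad|\dbar\vp|=|z|<1,\qquad|d\bar z_j|^2\le e^{-\vp},\qquad dV=c_ne^{(n+1)\vp}dm.
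\end{equation}
In particular $\int_Be^{-t\vp}dV<\infty$ if and only if $t>n$. We write $\vp(r)=-\log(1-r^2)$. Constants are always independent of the point $a\in B$.

\subsubsection*{Local normalization}
We use the standard local solvability of $\ddb$ with estimates (compare \cite{bo,li}). Let $r<r'<1$. If $u$ is real and $\ddb u$ has mass at most $M$ on $B(0,r')$, then
\begin{equation}\label{L1}
\|u-2\re G\|_{L^1(B(0,r))}\le C_{r,r'}M\quad\text{for some }G\in\so(B(0,r)).
\end{equation}
By elliptic regularity, a weight $u$ is of class $C^1$, and for all $a\in B$ and $r<1$,
\begin{equation}\label{norm}
|u-2\re G|\le C_r\ \text{ on }E(a,r)\quad\text{for some }G\in\so(E(a,r)).
\end{equation}
Local estimates in $L^2(u)$ thereby reduce to unweighted ones. In particular, for holomorphic $g$ and $p>0$,
\begin{equation}\label{mean}
|g(a)|^pe^{-pu(a)/2}\le C_{p,r}\int_{E(a,r)}|g|^pe^{-pu/2}dV.
\end{equation}
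Likewise, $\dbar$ can be solved on $E(a,r)$ with $L^2(u)$ bounds that do not depend on $a$.

\subsubsection*{Averages}
For a radial measure $\nu$ with compact support in $B$, put $u*\nu(a)=\int u\circ F_a\,d\nu$. This operation commutes with $\Delta$ and with ${\rm Aut}(B)$. If $\nu$ is a probability measure, it fixes pluriharmonic functions, so by \eqref{norm} $u*\nu-u$ is bounded for every weight $u$. If moreover $\nu$ has a smooth density and $u$ is continuous and within a bounded distance of a weight, then \eqref{norm} shows that $u*\nu$ is a weight.

For a radial probability measure $\nu$ with compact support, Green's formula on the balls $B(0,r)$ provides a positive radial measure $g_\nu$ with compact support such that
\begin{equation}\label{green}
u*\nu-u=(\Delta u)*g_\nu,\qquad g_\nu(B)=\frac1n\int\vp\,d\nu.
\end{equation}
The value of the mass is found by taking $u=\vp$.

\subsubsection*{Two existence lemmas}

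\begin{lem}[Berndtsson \cite{b}]\label{dbar}
Let $r\le1$ and $t>n$, and let $v$ be plurisubharmonic on $B(0,r)$. For each $\dbar$-closed $(0,1)$-form $\xi$ on $B(0,r)$ for which the right side below is finite, there is $h$ with $\dbar h=\xi$ and
\[
\int_{B(0,r)}|h|^2e^{-v-t\vp}dV\le C_t\int_{B(0,r)}|\xi|^2e^{-v-t\vp}dV.
\]
\end{lem}

Indeed, since $|\dbar\vp|\le1$, the theorem of \cite{b} gives this estimate for the measure $e^{-v+\tau\vp}dm$ with $0<\tau<1$. By \eqref{basic} this is the case $n<t<n+1$. For larger $t$, absorb a multiple of $\vp$ into $v$.

\begin{lem}\label{peak}
Let $1/2<r\le1$ and $t>n$, and let $v$ be plurisubharmonic on $B(0,r)$ with $v(0)>-\infty$. Then there is $g\in\so(B(0,r))$ with $g(0)=1$ and
\[
\int_{B(0,r)}|g|^2e^{-v-t\vp}dV\le C_te^{-v(0)}.
\]
\end{lem}

\begin{proof}
The Ohsawa--Takegoshi theorem \cite{ot} gives $g_0\in\so(B(0,1/2))$ with $g_0(0)=1$ and $\int|g_0|^2e^{-v}dm\le Ce^{-v(0)}$. Let $\chi\in C_0^\infty(B(0,1/2))$ equal $1$ near $0$. Solve $\dbar h=g_0\dbar\chi$ by Lemma \ref{dbar}, with $v+n\log|z|^2$ in place of $v$. The pole forces $h(0)=0$, and $g=\chi g_0-h$ has the required properties.
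\end{proof}

We say that a weight $u$ \emph{has peak functions} if there is $C$ such that for each $a\in B$ some $g\in\sh^2(u)$ satisfies
\begin{equation}\label{peakdef}
|g(a)|^2e^{-u(a)}=1,\qquad\|g\|_u^2\le C.
\end{equation}
This property is unaffected by bounded changes of $u$. Every admissible weight has it, by Lemma \ref{peak} applied to $v=u\circ F_a-t\vp$.

\section{Uniform flatness and potentials}\label{flat}

In \cite{fv}, $W$ is called uniformly flat if all points within a fixed distance of $W$ have a unique nearest point on $W$. By \cite[Lemma 3.2]{fv}, such a hypersurface is, near each of its points, a graph of uniform size over its tangent space. Straightening the graph gives the following property, which is all that we use.
\begin{enumerate}
\item[(F)] There is $\rho>0$ such that each $w\in W$ has a neighborhood $U_w$, with $E(w,\rho)\subset U_w\subset E(w,1/2)$, and holomorphic coordinates $(x,y)$ mapping $U_w$ onto a fixed polydisc in $\C^{n-1}\times\C$. In these coordinates $W\cap U_w=\{y=0\}$, and $\omega$ is uniformly comparable to the Euclidean metric.
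\end{enumerate}
It follows that $\delta_W\asymp|y|$ on $E(w,\rho/2)$, and that
\begin{equation}\label{area}
\int_{W\cap E(a,r)}\omega^{n-1}\le C_r,\qquad\int_{E(a,r)}\delta_W^{-1}dV\le C_r.
\end{equation}

\begin{lem}\label{potential}
Let $\nu$ be a radial probability measure with compact support and bounded density, and put $\eta_\nu=(\log|T|^2)*\nu$. Then $|T|^2e^{-\eta_\nu}\asymp\delta_W^2$. If the density is smooth, then $\eta_\nu$ is a potential.
\end{lem}

\begin{proof}
Fix $r<1$ so large that averages centered in $B(0,1/2)$ involve only $B(0,r)$. By the Poincar\'e--Lelong formula, \eqref{area} and \eqref{L1}, for each $a$ there is a holomorphic $G_a$ such that $u_a=\log|T\circ F_a|^2-2\re G_a$ is bounded in $L^1(B(0,r))$. On $B(0,1/2)$ the function
\[
\eta_\nu\circ F_a-2\re G_a=u_a*\nu
\]
is then uniformly bounded. If $\nu$ is smooth, so are its derivatives, and $\eta_\nu$ is a weight.

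It remains to compare $u_a$ with $\log\delta_W^2\circ F_a$. If $\delta_W(a)\ge\rho/2$, then $u_a$ is pluriharmonic on $B(0,\rho/2)$, so $|u_a(0)|\le C$. Every other point lies in $E(a,\rho/2)$ for some $a\in W$. For such $a$, the function $u_a-\log|y\circ F_a|^2$ is pluriharmonic on $B(0,\rho)$ with bounded $L^1$ norm. It is therefore bounded on $B(0,\rho/2)$, as required.
\end{proof}

\begin{rmk}
The total density tensor of \cite{fv} is $\ddb\eta_\nu$, where $\nu$ is normalized volume on $B(0,r)$. If the upper density of \cite{fv} is less than $1$, then $\ddb(\kappa-\eta_\nu)\ge(n+\ve)\omega$ for $r$ near $1$, by \cite[Lemma 4.1]{fv}. This bounds $\ddb\eta_\nu$ from above, and since $\Delta\eta_\nu\ge0$, also from below. Hence $\eta_\nu$ is a potential and $\sE^->n$.
\end{rmk}

We next show that division by $T$ is bounded. Note that $|T|^2e^{-\kappa}\asymp\delta_W^2e^{-\psi}$, so that
\begin{equation}\label{mult}
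\|Th\|_\kappa\le C\|h\|_\psi.
\end{equation}

\begin{lem}\label{divide}
If $g\in\so(E(a,r))$, then
\[
|g(a)|^2e^{-\psi(a)}\le C_r\int_{E(a,r)}|Tg|^2e^{-\kappa}dV.
\]
\end{lem}

\begin{proof}
By \eqref{mean} with $p=2/3$ and H\"older's inequality,
\[
\big(|g(a)|^2e^{-\psi(a)}\big)^{1/3}\le C\Big(\int_{E(a,r)}|g|^2\delta_W^2e^{-\psi}dV\Big)^{1/3}\Big(\int_{E(a,r)}\delta_W^{-1}dV\Big)^{2/3}.
\]
Now apply \eqref{area}.
\end{proof}

Integrating in $a$, we see that $g\mapsto Tg$ is an isomorphism of $\sh^2(\psi)$ onto the subspace of $\sh^2(\kappa)$ that vanishes on $W$. Similarly, integrating \eqref{mean} over $W$ and using \eqref{area} gives the upper sampling inequality $\|F\|_W\le C\|F\|_\kappa$.

\section{The density conditions reformulated}\label{reform}

\subsection{The mean excess}

\begin{lem}\label{average}
Let $\nu$ be a radial probability measure with compact support, and suppose $c=\int\vp\,d\nu>0$. Then
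\[
\sM^-\ge\frac1c\inf_B(\psi*\nu-\psi),\qquad\sM^+\le\frac1c\sup_B(\psi*\nu-\psi).
\]
\end{lem}

\begin{proof}
Let $\nu_0$ be a smooth radial probability measure with compact support, and put $\psi'=\big(\psi*\frac nc g_\nu\big)*\nu_0$. This is a weight within a bounded distance of $\psi$, so $\kappa-\psi'$ is a potential. By \eqref{green}, $\frac1n\Delta\psi'=\frac1c(\psi*\nu-\psi)*\nu_0$.
\end{proof}

Let $\sigma_r$ be the rotation invariant probability measure on $\{|z|=r\}$. If $\Delta\psi'\ge nt$, then \eqref{green} gives $\psi'*\sigma_r-\psi'\ge t\vp(r)$, and the same holds with both inequalities reversed. With Lemma \ref{average} this shows that, for any one potential,
\[
\sM^-=\lim_{r\to1}\inf_B\frac{\psi*\sigma_r-\psi}{\vp(r)},\qquad\sM^+=\lim_{r\to1}\sup_B\frac{\psi*\sigma_r-\psi}{\vp(r)}.
\]
These are Jensen means of the kind used in \cite{seip,bo}. In particular $\sE^-\le\sM^-\le\sM^+\le\sE^+$.

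\subsection{Passage to the $\dbar$-equation}

Consider two properties that the weight $\psi$ may have, for some constant $A$.
\begin{enumerate}
\item[(I)] For every $\dbar$-closed $(0,1)$-form $\xi\in L^2(\psi)$ there is $h$ with $\dbar h=\xi$ and $\|h\|_\psi\le A\|\xi\|_\psi$.
\item[(S)] Every function $h\in L^2(\psi)$ with $\dbar h\in L^2(\psi)$ satisfies $\|h\|_\psi\le A\|\dbar h\|_\psi$.
\end{enumerate}
Neither depends on the choice of potential. Both are preserved, with the same $A$, when $\psi$ is replaced by $\psi\circ F_a$.

\begin{prop}\label{reduction}
If {\rm (I)} holds then $W$ is interpolating, and if {\rm (S)} holds then $W$ is sampling. When $\kappa$ is admissible, both converses are true.
\end{prop}

\begin{proof}
Put $\rho_0=\rho/4$. Choose a uniformly separated sequence $a_i$ such that the balls $E(a_i,\rho_0/2)$ cover $B$. Let $E_i=E(a_i,\rho_0)$ and $E_i'=E(a_i,2\rho_0)$, and let $\chi_i$ be a partition of unity subordinate to the $E_i$ with $|d\chi_i|\le C$. For each fixed $r<1$ the balls $E(a_i,r)$ have bounded overlap. If $a\in E_i$, then $E(a,\rho_0)\subset E_i'$.

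\emph{Sufficiency.} We use the Cousin construction of \cite{osv}. Let $f\in\fH^2(W,\kappa)$. If $E_i'$ misses $W$, put $f_i=0$. Otherwise $E_i'\subset U_w$ for some $w\in W$, and we put
\[
f_i(x,y)=f(x)e^{G(x,y)-G(x,0)},
\]
where $G$ is given by \eqref{norm} for $\kappa$ on $E(w,1/2)$. Then $f_i=f$ on $W\cap E_i'$, and
\[
\sum_i\int_{E_i'}|f_i|^2e^{-\kappa}dV\le C\|f\|_W^2.
\]
Let $\tilde f=\sum\chi_if_i$. Then $\dbar\tilde f=T\xi$, where on $E_j$
\[
\xi=\sum_i\frac{f_i-f_j}{T}\,\dbar\chi_i.
\]
The quotients are holomorphic, so $\xi$ is smooth and $\dbar$-closed. By Lemma \ref{divide},
\[
\|\tilde f\|_\kappa+\|\xi\|_\psi\le C\|f\|_W.
\]

If (I) holds, solve $\dbar h=\xi$ in $L^2(\psi)$. Then $h$ is smooth, and by \eqref{mult} $\tilde f-Th$ is an extension of $f$ in $\sh^2(\kappa)$.

If (S) holds, let $F\in\sh^2(\kappa)$ and take $f=F|_W$. The function $h=\sum\chi_i(F-f_i)/T$ lies in $L^2(\psi)$ by Lemma \ref{divide}, and $\dbar h=-\xi$. Hence $\|h\|_\psi\le C\|f\|_W$. Since $F=\tilde f+Th$, we get $\|F\|_\kappa\le C\|f\|_W$.

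\emph{Necessity.} Let $\kappa$ be admissible and let $\xi\in L^2(\psi)$ be $\dbar$-closed. By Lemma \ref{dbar} and \eqref{mult}, there is $H$ with $\dbar H=T\xi$ and $\|H\|_\kappa\le C\|\xi\|_\psi$. Solve $\dbar h_i=\xi$ on $E_i'$ with
\[
\int_{E_i'}|h_i|^2e^{-\psi}dV\le C\int_{E_i'}|\xi|^2e^{-\psi}dV.
\]
The functions $H_i=H-Th_i$ are holomorphic on $E_i'$, and
\[
\sum_i\int_{E_i'}|H_i|^2e^{-\kappa}dV\le C\|\xi\|_\psi^2.
\]
Since $h_i-h_j$ is holomorphic, $H_i=H_j$ on $W\cap E_i'\cap E_j'$. The $H_i$ therefore define a function $f\in\so(W)$, and $\|f\|_W\le C\|\xi\|_\psi$ by \eqref{mean} and \eqref{area}.

Suppose that $F\in\sh^2(\kappa)$ extends $f$. On $E_i'$ the function $h=(H-F)/T$ equals $h_i+(H_i-F)/T$, and the last quotient is holomorphic. So $\dbar h=\xi$, and Lemma \ref{divide} gives
\begin{equation}\label{back}
\|h\|_\psi\le C(\|\xi\|_\psi+\|F\|_\kappa).
\end{equation}

If $W$ is interpolating, the open mapping theorem provides such an $F$ with $\|F\|_\kappa\le C\|f\|_W$. Then \eqref{back} gives (I).

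If $W$ is sampling and $h$ is as in (S), take $\xi=\dbar h$ and $F=H-Th$. Then $F\in\sh^2(\kappa)$, and $F$ extends $f$ because $F-H_i=T(h_i-h)$ with $h_i-h$ holomorphic. Hence $\|F\|_\kappa\le C\|f\|_W$, and \eqref{back} gives (S).
\end{proof}

\section{Interpolation}\label{interp}

\subsection{An estimate for weights of small curvature}

Let $Q\xi=\dbar\vp\wedge\xi$, and let $Q^*$ be its pointwise adjoint. Then
\begin{equation}\label{clifford}
|Q\xi|^2+|Q^*\xi|^2=|z|^2|\xi|^2.
\end{equation}
The next lemma is obtained by conjugating $\dbar$ with an exponential of $\vp$, in the spirit of \cite{df,bc}. The choice of exponent makes it sharp.

\begin{lem}\label{twist}
Let $q\in\{0,1\}$ and $k=n-q\ge1$. Suppose that $\theta_{q+1}+\dots+\theta_n\le s$ almost everywhere. Then every $(0,q)$-form $\xi$ in the domains of $\dbar$ and of its adjoint $\dbar^*$ in $L^2(\psi)$ satisfies
\[
\|\dbar\xi-kQ\xi\|_\psi^2+\|\dbar^*\xi-kQ^*\xi\|_\psi^2\ge(2k^2-s)\|\xi\|_\psi^2.
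\]
\end{lem}

\begin{proof}
Since $\omega$ is complete and $Q$ is bounded, we may assume that $\xi$ is smooth with compact support. Let $u$ be a weight whose Hessian has eigenvalues $\gamma_1,\dots,\gamma_n$. In a diagonalizing frame, the Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{dem} for a compactly supported $(0,q)$-form $\zeta$ reads
\[
\|\dbar\zeta\|_u^2+\|\dbar_u^*\zeta\|_u^2\ge-\int_B\sum_{|J|=q}\Big(\sum_{j\notin J}\gamma_j\Big)|\zeta_J|^2e^{-u}dV.
\]
If $u$ is not smooth, this follows by mollifying $u$ near the support of $\zeta$.

Take $u=\psi-2k\vp$. Then $\gamma_j=\theta_j-2k$, so each inner sum is at most $s-2k^2$. Multiplication by $e^{-k\vp}$ is a unitary map from $L^2(\psi)$ to $L^2(u)$. It conjugates $\dbar$ into $\dbar-kQ$, and hence $\dbar_u^*$ into $\dbar^*-kQ^*$. The choice $\zeta=e^{-k\vp}\xi$ gives the result.
\end{proof}

\begin{cor}\label{coercive}
If $\Delta\psi\le n^2-\ve$ almost everywhere for some $\ve>0$, then {\rm (S)} holds.
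\end{cor}

\begin{proof}
The case $q=0$ and \eqref{clifford} give $\|\dbar h\|_\psi+n\|h\|_\psi\ge\sqrt{n^2+\ve}\,\|h\|_\psi$.
\end{proof}

\subsection{The proof of Theorem \ref{suff}}

In case (a), choose a potential with $\ddb\psi\ge t\omega$ for some $t>n$. Lemma \ref{dbar} with $v=\psi-t\vp$ gives (I), and Proposition \ref{reduction} applies. Adding $k\vp$ to $\kappa$ increases $\sE^-$ by $k$, so the interpolation is stable.

In case (b) we have $\theta_1\le\theta_2\le n-1$, and therefore $\Delta\psi\le n(n-1)$. By Corollary \ref{coercive}, (S) holds. Thus $W$ is sampling, and $\dbar$ has closed range on functions.

To prove (I), it remains to show that a $\dbar$-closed $(0,1)$-form $\xi\in L^2(\psi)$ orthogonal to this range is zero. Such a form has $\dbar^*\xi=0$. Lemma \ref{twist} with $q=1$ and $s=(n-1)^2$, together with \eqref{clifford}, gives
\[
\int_B|z|^2|\xi|^2e^{-\psi}dV\ge\int_B|\xi|^2e^{-\psi}dV.
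\]
Since $|z|<1$, this forces $\xi=0$. \qed

\subsection{Lowering the weight}

The next lemma is the source of our necessary conditions for interpolation. It is analogous to Castelnuovo--Mumford regularity, where vanishing of cohomology implies that sections are generated in lower degree.

\begin{lem}\label{descent}
Suppose that $\psi$ satisfies {\rm (I)}. For each $a\in B$ and $g\in\sh^2(\psi+\vp)$ there is $g^\flat\in\sh^2(\psi)$ with
\[
|g^\flat(a)|^2e^{-\psi(a)}=|g(a)|^2e^{-\psi(a)-\vp(a)},\qquad\|g^\flat\|_\psi\le(1+nA)\|g\|_{\psi+\vp}.
\]
\end{lem}

\begin{proof}
The weights $(\psi+\vp)\circ F_a$ and $\psi\circ F_a+\vp$ differ by a pluriharmonic function. After composing with $F_a$ and multiplying $g$ by a zero-free holomorphic function, we may therefore assume that $a=0$.

The forms $g\,d\bar z_j=\dbar(\bar z_jg)$ are closed, and $\|g\,d\bar z_j\|_\psi\le\|g\|_{\psi+\vp}$ by \eqref{basic}. By (I) there are $h_j$ with $\dbar h_j=g\,d\bar z_j$ and $\|h_j\|_\psi\le A\|g\|_{\psi+\vp}$. The functions $g_j=\bar z_jg-h_j$ are holomorphic. Put
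\[
g^\flat=g-\sum_jz_jg_j=(1-|z|^2)g+\sum_jz_jh_j.
\]
The first expression shows that $g^\flat$ is holomorphic and that $g^\flat(0)=g(0)$. The second gives the norm estimate, because $(1-|z|^2)^2\le e^{-\vp}$.
\end{proof}

\subsection{Peak functions and the excess}

\begin{lem}\label{peak-excess}
If $\psi$ has peak functions, then $\sM^->n$ and $\sE^->1$.
\end{lem}

\begin{proof}
Let $C$ be the constant in \eqref{peakdef}. Since $\int_Be^{-n\vp}dV=\infty$, we can fix $r<1$ such that
\[
Z:=\int_{B(0,r)}e^{-n\vp}dV\ge eC.
\]
Let $\nu$ be the probability measure $Z^{-1}e^{-n\vp}dV$ on $B(0,r)$. Given $a$, let $g$ be a peak function at $a$. By the concavity of the logarithm,
\[
\int\big(\log|g\circ F_a|^2-\psi\circ F_a+n\vp\big)\,d\nu\le\log\frac{\|g\|_\psi^2}{Z}\le-1.
\]
On the other hand $\int\log|g\circ F_a|^2d\nu\ge\log|g(a)|^2=\psi(a)$. Therefore
\[
\psi*\nu-\psi\ge1+n\int\vp\,d\nu\quad\text{on }B,
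\]
and Lemma \ref{average} gives $\sM^->n$.

For the second assertion, let $K(a)=\sup\{|g(a)|^2\ ;\ g\in\sh^2(\psi),\ \|g\|_\psi\le1\}$ be the Bergman kernel on the diagonal. By \eqref{mean} and \eqref{peakdef}, $K\asymp e^\psi$. For a $(1,0)$-vector $X$ at $a$, of length one with respect to $\omega$, Bergman's extremal formula is
\[
\partial\dbar\log K(X,\bar X)=\frac{\sup\{|Xg|^2\ ;\ g\in\sh^2(\psi),\ g(a)=0,\ \|g\|_\psi\le1\}}{K(a)}.
\]
By \eqref{norm} and the Cauchy estimates, the right side is bounded. Thus $\log K$ is a weight, and $\kappa-\log K$ is a potential.

We bound the right side from below by a uniform version of Lu's comparison of the Bergman and Carath\'eodory metrics \cite{lu}. Choose $g_a\in\sh^2(\psi)$ of norm one with $|g_a(a)|^2=K(a)$. Choose a unit vector $b\in\C^n$ such that $\ell=\langle F_a,b\rangle$ satisfies $|X\ell|=1$. We have $\ell(a)=0$, $|\ell|<1$ on $B$, and $|\ell|<1/2$ on $E(a,1/2)$. By \eqref{mean} and $K\asymp e^\psi$,
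\[
\|\ell g_a\|_\psi^2\le1-\frac34\int_{E(a,1/2)}|g_a|^2e^{-\psi}dV\le1-c,
\]
with $c>0$ independent of $a$. Using $\ell g_a$ in the extremal formula, we obtain $\ddb\log K\ge(1-c)^{-1}\omega$. Hence $\sE^->1$.
\end{proof}

\subsection{The proof of Theorem \ref{nec}}

By Proposition \ref{reduction}, $\psi$ satisfies (I).

(a) Suppose that a nonzero element of $\sh^2(\kappa+\vp)$ vanishes on $W$. By Lemma \ref{divide} it has the form $Tg$ with $g\in\sh^2(\psi+\vp)$. Apply Lemma \ref{descent} at a point where $g\ne0$. Then $Tg^\flat$ is a nonzero element of $\sh^2(\kappa)$ that vanishes on $W$.

(b) Choose an integer $N\ge1$ with $\sE^-+N>n$, taking $N=1$ if $\sE^->n-1$. The weight $\psi+N\vp$ is within a bounded distance of an admissible weight, so it has peak functions. Under either hypothesis, $W$ is interpolating for $\kappa+k\vp$ when $0\le k<N$. By Proposition \ref{reduction}, the weights $\psi+k\vp$ satisfy (I) for these $k$. Applying Lemma \ref{descent} $N$ times, we find that $\psi$ has peak functions. Lemma \ref{peak-excess} completes the proof. \qed

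\begin{rmk}
The proof shows that stable interpolation implies a condition of Carleson type. For each $a\in B$ there is $F\in\sh^2(\kappa)$ with
\[
F|_W=0,\qquad\|F\|_\kappa\le1,\qquad|F(a)|^2e^{-\kappa(a)}\ge c\,\delta_W(a)^2.
\]
In the disc, Schuster and Seip \cite{ss} characterized interpolation by a condition of this kind. By Lemma \ref{peak-excess} and Theorem \ref{suff}(a), the condition is also sufficient for stable interpolation whenever $\sE^-=\sM^-$. We do not know whether it is sufficient in general.
\end{rmk}

\section{Sampling}\label{sampling}

\subsection{The proof of Theorem \ref{samp}(a)}

If $\sM^+<n$, then $\Delta\psi\le n^2-\ve$ for some potential and some $\ve>0$. Corollary \ref{coercive} gives (S), and Proposition \ref{reduction} applies. \qed

\subsection{The proof of Theorem \ref{samp}(b)}

We use Poletsky's theorem \cite{pol}. If $\Psi$ is continuous on a domain $\Omega\subset\C^n$, let $v(z)$ be the infimum of the boundary means of $\Psi\circ f$ over all analytic discs $f:\overline\D\to\Omega$ with $f(0)=z$. Then $v\le\Psi$, and $v$ is plurisubharmonic or identically $-\infty$.

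By Proposition \ref{reduction}, (S) holds with some constant $A$. Put $\ve=1/(2A)$. Fix $M>0$, $r\ge3/4$ and $a\in B$, and suppose that no disc in $E(a,r)$ centered at $a$ satisfies the stated inequality. We shall show that $\vp(r)\le Ce^{M/2}$, with $C$ independent of $a$ and $r$. This proves the first assertion.

The inequality is unchanged if a pluriharmonic function is added to $\Psi$, so we may assume that $a=0$. Poletsky's theorem gives a plurisubharmonic function $v$ on $B(0,r)$ with $v\le\Psi$ and $v(0)\ge\psi(0)-M$. Apply Lemma \ref{peak} with $t=n+\ve$. Since $v+t\vp\le\psi+2\ve\vp$, we obtain $g\in\so(B(0,r))$ with $g(0)=1$ and
\[
J^2:=\int_{B(0,r)}|g|^2e^{-\psi-2\ve\vp}dV\le Ce^{M-\psi(0)}.
\]
Let $\chi=\max\{1-2\vp/\vp(r),0\}$ and $h=\chi e^{-\ve\vp}g$. This is a Lipschitz function with compact support in $B(0,r)$. By \eqref{basic},
\[
\|\dbar h\|_\psi\le\ve\|h\|_\psi+\frac{2J}{\vp(r)}.
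\]
As $A\ve=1/2$, property (S) gives $\|h\|_\psi\le4AJ/\vp(r)$. On the other hand, $\chi\ge1/2$ on $B(0,1/4)$, so $\|h\|_\psi^2\ge ce^{-\psi(0)}$ by \eqref{mean}. Hence $\vp(r)\le Ce^{M/2}$.

Finally, suppose that $\sE^->n-\ve$. Then $\Psi$ differs from a plurisubharmonic function by at most some constant $C_0$, and no disc satisfies the inequality when $M>2C_0$. Therefore $\sE^-\le n-\ve$. \qed

\section{Equidistributed hypersurfaces and sharpness}\label{examples}

\subsection{The proof of Theorem \ref{equi}}

We have $\sE^\pm=\sM^\pm=\beta$, so the statement on sampling follows from Theorem \ref{samp}. If $\beta>n$, then $W$ is interpolating by Theorem \ref{suff}(a). If $\beta<n-1$, or if $\beta=n-1$ and the infimum is attained, then some potential has $\theta_n\le n-1$, and Theorem \ref{suff}(b) applies. If $n-1<\beta\le n$ and $W$ were interpolating, Theorem \ref{nec}(b) would give $\beta=\sM^->n$, a contradiction. \qed

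\subsection{Examples}

\begin{ex}[Pluricanonical divisors]\label{lattice}
Let $Y=B/\Gamma$ be a compact smooth quotient; these exist in every dimension \cite{borel}. The bundle $K_Y$ is ample, so for large $m$ some section of $mK_Y$ has a smooth divisor. Lift the section to $T\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$, and put $d=m(n+1)$. Then $|T|^2e^{-d\vp}$ is $\Gamma$-invariant. By compactness, $W=\{T=0\}$ is uniformly flat and $d\vp$, that is, $d$ times $\vp$, is a potential.

For $\kappa=\alpha\vp$ we get $\psi=(\alpha-d)\vp$, and Theorem \ref{equi} yields the table in the introduction. Letting $\beta=\alpha-d$ pass through $n-1$ and $n$ shows that the thresholds $n$, $n-1$ and $(n-1)^2$ in Theorems \ref{suff}--\ref{samp} cannot be improved. The case $\beta=n-1$ also shows that $\kappa+\vp$ cannot be replaced by $\kappa+(1+\ve)\vp$ in Theorem \ref{nec}(a).

Now let $n\ge2$ and take $\kappa=(d+n-1)\vp+2\log(1+\vp)$. For $c\ge1$, the function $\log(c+\vp)$ differs boundedly from $\log(1+\vp)$, and its Hessian lies between $0$ and $\omega/c$. So $W$ is equidistributed with excess $n-1$. In particular it is sampling, and hence a uniqueness set. But $T\in\sh^2(\kappa+\vp)$, because $\int_Be^{-n\vp}(1+\vp)^{-2}dV<\infty$. By Theorem \ref{nec}(a), $W$ is not interpolating. Thus both outcomes occur at $\beta=n-1$.
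\end{ex}

\begin{ex}[The constant $1$ in \eqref{sandwich}]
Let $n\ge2$. Let $\Lambda\subset\D$ be a sequence given by Example \ref{lattice} in dimension one, with $d\ge n$, and put $\alpha=d+1+\ve$. By Theorem \ref{suff}(a), $\Lambda$ is interpolating for $\alpha\vp$ in the disc. Let
\[
W=\{z=(z_1,z')\in B\ ;\ z_1\in\Lambda\}.
\]
The components of $W$ are totally geodesic. They are uniformly separated, because $z\mapsto z_1$ does not increase distances. So $W$ is uniformly flat.

On the disc $\{z'=0\}$ we have $\delta_W=\delta_\Lambda$. Hence, for $\kappa=\alpha\vp$ and any potential, $\psi$ restricts to $(1+\ve)\vp$ plus a bounded function and a harmonic one. If $\psi-t\vp$ is plurisubharmonic, the maximum principle forces $t\le1+\ve$. Thus $\sE^-\le1+\ve$.

We claim that $W$ is nevertheless interpolating for $s\vp$ for all $s\ge\alpha$. Expand $F=\sum_kF_k(z_1)z'^k$, and expand $f=\sum_kf_k(\lambda)z'^k$ on $\{z_1=\lambda\}$. Put $s_k=s+|k|$ and $A_k=k!/\Gamma(s_k)$. Integration in $z'$ gives
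\begin{align*}
\|F\|_{s\vp}^2&=c_1\sum_kA_k\,\frac{s_k-1}{\pi}\int_\D|F_k(\zeta)|^2(1-|\zeta|^2)^{s_k-2}dm(\zeta),\\
\|f\|_W^2&=c_2\sum_kA_k\sum_{\lambda\in\Lambda}|f_k(\lambda)|^2(1-|\lambda|^2)^{s_k},
\end{align*}
where $c_1$ and $c_2$ depend only on $n$ and $s$. It therefore suffices to interpolate on $\Lambda$, with a constant independent of $t\ge\alpha$, in the spaces with reproducing kernel $(1-\zeta\bar\lambda)^{-t}$. This amounts to a uniform positive lower bound for the Gram matrices
\[
G_t(\lambda,\mu)=\frac{(1-|\lambda|^2)^{t/2}(1-|\mu|^2)^{t/2}}{(1-\lambda\bar\mu)^t},\qquad\lambda,\mu\in\Lambda.
\]
We know that $G_\alpha\ge cI$. The matrix $G_t$ is the entrywise product of $G_\alpha$ and $G_{t-\alpha}$, and the latter is positive semidefinite with unit diagonal. By Schur's product theorem, $G_t\ge cI$.

So $W$ is stably interpolating for $\alpha\vp$, although $\sE^-\le1+\ve$.
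\end{ex}

\begin{ex}[One small eigenvalue does not imply sampling]\label{fibration}
Let $n=2$. Let $Y=B/\Gamma$ be a compact smooth quotient with a nonconstant holomorphic map to a compact Riemann surface of genus at least two. Hirzebruch's quintic cover of the plane branched along the complete quadrilateral \cite{hir} is an example; it maps onto the Fermat quintic curve. Lift the map to $p:B\to\D$, and put $u=-\log(1-|p|^2)$. The form $\ddb u$ is $\Gamma$-invariant, nonnegative, not identically zero, and of rank at most one. Also $|\dbar u|^2\le\Delta u\le C$.

Let $\tau>0$ be the mean of $\Delta u$ over $Y$, and choose a smooth $\Gamma$-invariant function $b$ with $\Delta(u+b)=\tau$. The function $R=e^{\ve\vp-s(u+b)}$ satisfies
\[
\Delta R=R\,\big(2\ve-s\tau+|\ve\dbar\vp-s\dbar(u+b)|^2\big).
\]
This is negative if we choose first $s>0$ and then $\ve>0$ small enough. The spherical means of $R$ are then at most $R(0)$, so $\int_BRe^{-(2+\ve/2)\vp}dV<\infty$. With $t=2-\ve/2$ and $\psi_0=t\vp+su$, this says that $1\in\sh^2(\psi_0)$.

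Take $W$, $T$ and $d$ as in Example \ref{lattice}, and let $\kappa=\psi_0+d\cdot\vp$. Then $\theta_1\equiv t<n$, and yet $T\in\sh^2(\kappa)$ vanishes on $W$. So the mean of the eigenvalues cannot be replaced by the smallest one in Theorem \ref{samp}(a).

The same weight shows that \cite[Theorem 1.4]{fv} cannot hold as stated in the arXiv version. Take $W=\emptyset$ and $\kappa=\psi_0$. For $c>0$, the closed form $\Theta=\ddb u+c\,\omega$ is one of the test forms allowed there. Since $(\ddb u)^2=0$,
\[
\ddb\kappa\wedge\Theta\le(t+sc)\,\omega\wedge\Theta.
\]
For small $c$ the lower density of \cite{fv} is thus at least $2/(t+sc)>1$. But $\sh^2(\kappa)\ne\{0\}$, so $W$ is not sampling.
\end{ex}

\begin{thebibliography}{99}

\bibitem{b} B. Berndtsson, \emph{The extension theorem of Ohsawa--Takegoshi and the theorem of Donnelly--Fefferman}, Ann. Inst. Fourier 46 (1996), 1083--1094.

\bibitem{bc} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. 235 (2000), 1--10.

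\bibitem{bo} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert spaces of analytic functions}, J. Reine Angew. Math. 464 (1995), 109--128.

\bibitem{borel} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{dem} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book.

\bibitem{df} H. Donnelly and C. Fefferman, \emph{$L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.

\bibitem{fv} T. Forg\'acs and D. Varolin, \emph{Sufficient conditions for interpolation and sampling hypersurfaces in the Bergman ball}, Internat. J. Math. 18 (2007), 559--584. Statement numbers refer to arXiv:math/0504252.

\bibitem{hir} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

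\bibitem{la} F. L\'arusson, \emph{Holomorphic functions of slow growth on nested covering spaces of compact manifolds}, Canad. J. Math. 52 (2000); arXiv:math/9808042.

\bibitem{li} N. Lindholm, \emph{Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel}, J. Funct. Anal. 182 (2001), 390--426.

\bibitem{lu} Q.-K. Lu (K. H. Look), \emph{Schwarz lemma and analytic invariants}, Sci. Sinica 7 (1958), 453--504.

\bibitem{o} T. Ohsawa, \emph{On the extension of $L^2$ holomorphic functions IV: a new density concept}, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 157--170.

\bibitem{ot} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem{osv} J. Ortega-Cerd\`a, A. Schuster and D. Varolin, \emph{Interpolation and sampling hypersurfaces for the Bargmann--Fock space in higher dimensions}, Math. Ann. 335 (2006), 79--107.

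\bibitem{pv} V. Pingali and D. Varolin, \emph{Bargmann--Fock extension from singular hypersurfaces}, arXiv:1403.0817.

\bibitem{pol} E. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.

\bibitem{rudin} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{ss} A. Schuster and K. Seip, \emph{A Carleson-type condition for interpolation in Bergman spaces}, J. Reine Angew. Math. 497 (1998), 223--233.

\bibitem{seip} K. Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math. 113 (1993), 21--39.

\bibitem{v} D. Varolin, \emph{Potential theoretic hyperbolicity and $L^2$ extension. Part I: Stein manifolds}, arXiv:1407.5585.

\end{thebibliography}

\end{document}
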